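\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{typearea}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title[From orbit equivalence to flow equivalence by interleaving]{From orbit equivalence to flow equivalence of shift spaces by interleaving}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Continuous orbit equivalence, flow equivalence, shifts of finite type, symbol expansion, groupoids.}
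\subjclass[2020]{Primary 37B10; Secondary 22A22, 37A55}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorem of Carlsen, Eilers, Ortega and Restorff that continuously orbit equivalent one-sided shifts of finite type have flow equivalent two-sided shifts. Reducible shifts and isolated points are allowed. The proof interleaves each sequence with its image under the orbit equivalence. This produces one shift space which is a symbol expansion of both the given ones. It uses neither groupoids nor cohomology.

As applications of the method, we recover the characterisation of continuous orbit equivalence by isomorphism of groupoids, and we show that the finite type assumption can be dropped from the theorem.
\end{abstract}

\maketitle

\section{Introduction}

Matsumoto and Matui discovered in \cite{MM} that the continuous orbit equivalence class of an irreducible one-sided shift of finite type determines the flow equivalence class of its two-sided shift. Their argument rests on Boyle and Handelman's classification by ordered cohomology \cite{BH}. Carlsen, Eilers, Ortega and Restorff proved the same implication for all shifts of finite type \cite[Theorem~4.1]{CEOR}. Building on their work, Brix and Carlsen \cite[Section~8]{BC} obtained it for sofic shifts with no periodic points isolated in past equivalence.

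The proof in \cite{CEOR}, which is the only one for general shifts of finite type that we know of, has three stages. First the orbit equivalence is lifted to an isomorphism of groupoids that respects least periods. Then groupoid cohomology and a positivity result from \cite{BH} are used to make the cocycles non-negative up to coboundaries. Finally, maps between the two-sided shifts are constructed in both directions, compared on periodic and aperiodic orbits, and combined with a time change to give a homeomorphism of suspensions.

Here we prove the same theorem (Theorem~\ref{main}) from the definitions. Given a continuous orbit equivalence $h$, we merge the letters of $x$ and $h(x)$ into a single sequence. Apart from a prefix of bounded length, this sequence arises from $x$ by inserting words according to a local rule, and it arises from $h(x)$ in the same way (Proposition~\ref{interleave}). Inserted words can be erased again, so there is no pair of maps whose compositions have to be analysed. The merging requires two conditions on the cocycles. An expansivity argument and a count of eventually periodic sequences show that these can fail only at finitely many isolated points (Lemma~\ref{finite}), and there we correct the cocycles by multiples of the periods (Lemma~\ref{repair}).

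Several ingredients are borrowed. Symbol expansion goes back to Parry and Sullivan \cite{PS}. For irreducible shifts of finite type, the two conditions on the cocycles are known from \cite{MM2}; see also \cite{Mat2}. The minimum in \eqref{eq:m} is the usual shortest path potential, familiar also from ergodic optimisation; compare \cite[Proposition~3.3]{BH}. The normalisation in Lemma~\ref{repair} is the preservation of least periods from \cite{CEOR}, and isolated points are given a similar separate treatment in \cite{AER,CEOR,CW}. What we believe to be new is the interleaving, and the expansivity argument which replaces the cohomological one.

The proof is complete at the end of Section~\ref{sec:sft}. The last two sections are applications. We recover \cite[Theorem~5.1]{CEOR} on isomorphism of groupoids (Theorem~\ref{groupoid}), and we extend Theorem~\ref{main} to arbitrary shift spaces (Theorem~\ref{general}). For surjective shifts, which is the setting of \cite{CEOR} and of this paper, the extension answers a question in \cite{Brix}. Along the way we settle the question about eventually periodic points left open in \cite[Remark~3.1]{CEOR}.

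\section{Definitions and notation}

Our definitions agree with those of \cite{CEOR}. We write $\NN=\{1,2,\dots\}$ and $\NN_0=\NN\cup\{0\}$, and every shift map is denoted by $\sigma$.

\subsection{Shift spaces}

A \emph{one-sided shift space} over a finite alphabet $A$ is a closed set $X\subseteq A^{\NN_0}$ with $\sigma(X)=X$, where $(\sigma x)_i=x_{i+1}$. \emph{Two-sided shift spaces} are defined in the same way in $A^\ZZ$. We put $x_{[i,j)}=x_i\cdots x_{j-1}$, allowing $j=\infty$. The two-sided shift space of $X$ is
\[
\X=\{\x\in A^\ZZ:\x_{[i,\infty)}\in X\text{ for all }i\in\ZZ\},
\]
and $\x\mapsto\x_{[0,\infty)}$ maps $\X$ onto $X$. A shift space is determined by its \emph{language}, the set of finite words occurring in its points.

We say that $X$ is of \emph{finite type} if, for some $m\in\NN$, the word $uvw$ is in the language whenever $uv$ and $vw$ are and $v$ has length $m$. In that case $x_{[0,a)}x'\in X$ whenever $x,x'\in X$ and $x'$ begins with $x_{[a,a+m)}$.

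\subsection{Continuous orbit equivalence}

A homeomorphism $h:X\to Y$ of one-sided shift spaces is a \emph{continuous orbit equivalence} \cite{Mat} if
\[
\sigma^{k(x)}h(\sigma x)=\sigma^{l(x)}h(x)
\quad\text{and}\quad
\sigma^{k'(y)}h^{-1}(\sigma y)=\sigma^{l'(y)}h^{-1}(y)
\]
for all $x\in X$ and $y\in Y$, where $k,l:X\to\NN_0$ and $k',l':Y\to\NN_0$ are some continuous functions.

\subsection{Flow equivalence}

The \emph{suspension} $S\X$ is the compact Hausdorff space obtained from $\X\times\RR$ by identifying $(\x,t+1)$ with $(\sigma\x,t)$. Two two-sided shift spaces are \emph{flow equivalent} if some homeomorphism of their suspensions carries flow lines onto flow lines and preserves their orientation. We need only the following standard source of flow equivalences (cf.~\cite{PS}), which we refer to as \emph{symbol expansion}.

\begin{lemma}\label{expansion}
Let $X$ be a one-sided shift space over $A$, let $B$ be a finite alphabet disjoint from $A$, and let $M\in\NN_0$. For $x\in X$ let $w(x)$ consist of the letter $x_M$ followed by a possibly empty word over $B$, and suppose that $w$ is locally constant. Then the words occurring in the sequences $w(x)w(\sigma x)w(\sigma^2x)\cdots$, $x\in X$, form the language of a two-sided shift space that is flow equivalent to $\X$.
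\end{lemma}

\begin{proof}
For $\x\in\X$ put $w_i=w(\x_{[i-M,\infty)})$, a word beginning with $\x_i$. Let $W(\x)=\cdots w_{-1}w_0w_1\cdots$, with $w_0$ starting at coordinate $0$, and let $f(\x)$ be the length of $w_0$. Then $W$ and $f$ are continuous and $W(\sigma\x)=\sigma^{f(\x)}W(\x)$. Hence
\[
\Z=\{\sigma^rW(\x):\x\in\X,\ 0\le r<f(\x)\}
\]
is a shift space, and it has the stated language. The point $\sigma^rW(\x)$ determines $r$ and $\x$: the last non-positive coordinate carrying a letter of $A$ is $-r$, and erasing the letters of $B$ from $W(\x)$ leaves $\x$. So $[(\x,t)]\mapsto[(W(\x),tf(\x))]$, $0\le t\le1$, is a well-defined continuous bijection $S\X\to S\Z$. It is a homeomorphism by compactness, and it preserves oriented flow lines.
\end{proof}

\section{Orbit equivalence and interleaving for general shift spaces}

In this section we show that an orbit equivalence yields a flow equivalence if its cocycles satisfy two conditions. From now on $h:X\to Y$ is a continuous orbit equivalence of one-sided shift spaces, whose alphabets we take to be disjoint, and
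\[
\tau=h^{-1}\circ\sigma\circ h:X\to X.
\]

\subsection{Two conditions on the cocycles}

A \emph{lag pair} for $h$ is a pair of continuous functions $c,d:X\to\ZZ$ for which there is a $K\in\NN$ with $|c|,|d|\le K$ and
\begin{equation}\label{eq:lag}
\tau^n\sigma x=\tau^{n+c(x)}x,\qquad \sigma^n\tau x=\sigma^{n+d(x)}x\qquad(x\in X,\ n\ge K).
\end{equation}
One such pair is $c=l-k$, $d=(l'-k')\circ h$. In terms of letters, \eqref{eq:lag} says that
\begin{equation}\label{eq:letters}
h(\sigma x)_n=h(x)_{n+c(x)},\qquad (\tau x)_n=x_{n+d(x)}\qquad(x\in X,\ n\ge K).
\end{equation}
Given a lag pair, put $c_n(x)=\sum_{i=0}^{n-1}c(\sigma^ix)$ for $n\in\NN_0$, and
\begin{equation}\label{eq:e}
e(x)=c_{n+d(x)}(x)-c_n(\tau x)\qquad(n\ge K).
\end{equation}
By \eqref{eq:lag} the right-hand side does not depend on $n$, so this defines a continuous function $e:X\to\ZZ$. The \emph{exceptional sets} of the lag pair are
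\[
E=\{x\in X:e(x)\ne1\},\qquad F=\{x\in X:c_n(x)\le0\text{ for all }n\in\NN_0\}.
\]

\begin{proposition}\label{interleave}
If $h$ has a lag pair with $E=F=\emptyset$, then $\X$ and $\Y$ are flow equivalent.
\end{proposition}

\subsection{The interleaving}

We fix such a lag pair for the remainder of the section. The condition $F=\emptyset$ gives Claim~\ref{growth}, which allows us to merge $x$ with $h(x)$. The condition $E=\emptyset$ enters in Claim~\ref{local}, which says that the merging is compatible with both $\sigma$ and $\tau$.

\begin{claim}\label{growth}
$c_n\to\infty$ uniformly on $X$.
\end{claim}

\begin{proof}
The open sets $\{c_n\ge1\}$ cover $X$, so there is an $N$ such that those with $n\le N$ do. Any sum $c_n(x)$ therefore splits into at least $\lfloor n/N\rfloor$ consecutive pieces of value at least $1$ and a remainder of fewer than $N$ terms. Thus $c_n\ge\lfloor n/N\rfloor-NK$.
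\end{proof}

For $i\in\NN_0$ put
\begin{equation}\label{eq:m}
m_i(x)=\min_{n\ge i}c_n(x).
\end{equation}
By Claim~\ref{growth} the minimum can be taken over a finite range independent of $x$, so $m_i$ is continuous. Moreover $m_i\le m_{i+1}$, and $m_i\to\infty$ uniformly.

Let $z(x)$ be the sequence obtained by merging $x$ and $h(x)$, keeping the order of the letters within each, according to the rule
\[
h(x)_j\text{ comes before }x_i\iff j<m_i(x).
\]
For fixed $i$ and $j$, the positions of $x_i$ and $h(x)_j$ in $z(x)$ are bounded independently of $x$.

Choose $M\in\NN$ so large that $m_M\ge2K$ and $m_{2K}\le M$ on all of $X$. We can cut $z(x)$ in front of the letters of $x$, or in front of the letters of $h(x)$. For $i,j\ge M$ the resulting blocks are
\begin{align*}
u_i(x)&=x_i\text{ followed by the letters }h(x)_n\text{ with }m_i(x)\le n<m_{i+1}(x),\\
v_j(x)&=h(x)_j\text{ followed by the letters }x_n\text{ with }m_n(x)=j+1.
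\end{align*}
Each of these words is a locally constant function of $x$.

\begin{claim}\label{local}
$u_i(\sigma x)=u_{i+1}(x)$ and $v_j(\tau x)=v_{j+1}(x)$ for $x\in X$ and $i,j\ge M$.
\end{claim}

\begin{proof}
In both identities the first letters agree. Since $c_n(\sigma x)=c_{n+1}(x)-c(x)$ for all $n$, we have
\[
m_n(\sigma x)=m_{n+1}(x)-c(x)\qquad(n\ge0).
\]
So the indices of the remaining letters of $u_{i+1}(x)$ are those of $u_i(\sigma x)$ translated by $c(x)$. All of them are at least $2K$, so the letters agree by \eqref{eq:letters}.

Since $e=1$, we have $c_n(\tau x)=c_{n+d(x)}(x)-1$ for $n\ge K$, and hence
\[
m_n(\tau x)=m_{n+d(x)}(x)-1\qquad(n\ge K).
\]
The sets $\{n:m_n(\tau x)=j+1\}$ and $\{n:m_n(x)=j+2\}$ contain only integers larger than $2K$, because $m_{2K}\le M$. So the second is the first translated by $d(x)$, and again the letters agree by \eqref{eq:letters}.
\end{proof}

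\begin{proof}[Proof of Proposition~\ref{interleave}]
By Claim~\ref{local} there is an $R$ such that, for every $x$, both
\[
U(x)=u_M(x)u_M(\sigma x)u_M(\sigma^2x)\cdots
\quad\text{and}\quad
V(x)=v_M(x)v_M(\tau x)v_M(\tau^2x)\cdots
\]
are obtained from $z(x)$ by deleting at most $R$ initial letters. Given $x$, choose $x'$ with $\sigma^Rx'=x$. A word occurring in $U(x)$ then occurs in $z(x')$ beyond the first $R$ letters, and so it occurs in $V(x')$. Since $\tau$ is also surjective, the same argument works with $U$ and $V$ exchanged.

Thus the sequences $U(x)$, $x\in X$, contain the same words as the sequences $V(x)$, $x\in X$. Lemma~\ref{expansion}, applied to $u_M$ on $X$ and to $v_M\circ h^{-1}$ on $Y$, shows that the two-sided shift space with this language is flow equivalent both to $\X$ and to $\Y$.
\end{proof}

\begin{remark}
The substitution $a\mapsto1$, $b\mapsto21$ is a continuous orbit equivalence from the full shift on $\{a,b\}$ to the golden mean shift \cite[Section~5]{Mat}. If $c(x)$ is the length of the word substituted for $x_0$, then $z(x)$ is a concatenation of the words $a1$ and $b21$. It arises from $x$ by inserting $1$ after each $a$ and $21$ after each $b$. Up to its first letter, it arises from $h(x)$ by inserting $a$ in the middle of each $11$ and $b$ in the middle of each $12$.
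\end{remark}

\section{Orbit equivalence and flow equivalence in the finite type case}\label{sec:sft}

We now come to the main theorem.

\begin{theorem}[{\cite[Theorem~4.1]{CEOR}}]\label{main}
If two one-sided shifts of finite type $X$ and $Y$ are continuously orbit equivalent, then $\X$ and $\Y$ are flow equivalent.
\end{theorem}

By Proposition~\ref{interleave}, it remains to get rid of the exceptional sets. Lemma~\ref{finite} shows that they are always small, and Lemma~\ref{repair} removes them one orbit at a time. Neither lemma assumes finite type.

Let $(c,d)$ be any lag pair. Induction on $n$, using \eqref{eq:lag}, gives
\begin{equation}\label{eq:iterate}
\tau^j\sigma^nx=\tau^{j+c_n(x)}x\qquad(j\ge nK).
\end{equation}
If we apply $\tau^{2K^2}$ to both sides of $\sigma^K\tau x=\sigma^{K+d(x)}x$ and use \eqref{eq:iterate}, we obtain
\begin{equation}\label{eq:defect}
\tau^{s(x)+1}x=\tau^{s(x)+e(x)}x,\qquad\text{where }s(x)=2K^2+c_K(\tau x).
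\end{equation}

\begin{lemma}\label{finite}
For every lag pair, $E$ and $F$ are finite sets of isolated points.
\end{lemma}

\begin{proof}
The functions $s$ and $e$ are bounded. So by \eqref{eq:defect}, each point of $h(E)$ solves one of finitely many equations $\sigma^ay=\sigma^by$ with $a<b$. A solution of such an equation is determined by its first $b$ letters, so $E$ is finite. As $E$ is open, its points are isolated.

To treat $F$, let $\delta(x,x')\le\infty$ be the length of the longest common prefix of $h(x)$ and $h(x')$. By uniform continuity there is an $N$ such that $\delta(x,x')\ge N$ implies
\[
x_0=x'_0,\qquad c(x)=c(x'),\qquad \delta(\sigma x,\sigma x')\ge K.
\]
By \eqref{eq:letters}, it then also implies $\delta(\sigma x,\sigma x')\ge\delta(x,x')-c(x)$. If $x\in F$ and $\delta(x,x')\ge N$, it follows by induction that
\[
\delta(\sigma^nx,\sigma^nx')\ge N-c_n(x)\ge N\qquad(n\in\NN_0),
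\]
so that $x_n=x'_n$ for all $n$. Thus $h(x)$ is the only point of $Y$ beginning with $h(x)_{[0,N)}$. Hence $x$ is isolated, and $F$ is finite.
\end{proof}

The \emph{orbit} of $x$ is the set of $x'\in X$ with $\sigma^ix=\sigma^jx'$ for some $i,j\in\NN_0$. By \eqref{eq:lag}, using $\tau$ in place of $\sigma$ gives the same orbits.

\begin{lemma}\label{repair}
Let $(c,d)$ be a lag pair. Let $O$ be an orbit containing a $\sigma$-periodic point $\xi$ of least period $p$ and a $\tau$-periodic point of least period $q$. Then $q$ divides $c_p(\xi)$. If $\xi$ is isolated, or if $c_p(\xi)=q$, then there is a lag pair with exceptional sets $E\setminus O$ and $F\setminus O$.
\end{lemma}

\begin{proof}
For $x\in O$, the sequences $(\sigma^nx)_n$ and $(\tau^nx)_n$ are eventually periodic with least periods $p$ and $q$. So \eqref{eq:iterate}, with $x=\xi$ and $n=p$, shows that $q$ divides $c_p(\xi)$. It also follows that at an isolated point of $O$ we may add any multiple of $q$ to $c$, or any multiple of $p$ to $d$. The result is again a lag pair, with a larger $K$, and $c_n$ and $e$ are unchanged outside $O$.

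By changing $c(\xi)$ if necessary, we arrange that $c_p(\xi)=q$. Then each $x\in O$ satisfies
\begin{equation}\label{eq:period}
c_{n+p}(x)=c_n(x)+q\qquad\text{for all large }n,
\end{equation}
so $F$ no longer meets $O$. By Lemma~\ref{finite}, applied to the new pair, $E\cap O$ consists of finitely many isolated points. At each such point $x$, \eqref{eq:defect} gives $e(x)=1+tq$ for some $t\in\ZZ$, and we replace $d(x)$ by $d(x)-tp$. By \eqref{eq:e} and \eqref{eq:period} this makes $e(x)=1$, and it affects neither $F$ nor any other value of $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take any lag pair. By Lemma~\ref{finite}, only finitely many orbits meet $E\cup F$, and each of them contains an isolated point $x$. Choose $n$ such that $x$ is the only point of $X$ beginning with $x_{[0,n)}$. With $m$ as in the definition of finite type, choose $n\le a<b$ such that $x_{[a,a+m)}=x_{[b,b+m)}$. If $x'\in X$ begins with this word, then $x_{[0,a)}x'$ lies in $X$ and so equals $x$; that is, $x'=\sigma^ax$. Hence $\sigma^ax$ is isolated and equal to $\sigma^bx$.

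The orbit thus contains an isolated $\sigma$-periodic point. The same argument for $h(x)\in Y$ shows that it contains a $\tau$-periodic point. Finitely many applications of Lemma~\ref{repair} now give a lag pair with $E=F=\emptyset$, and Proposition~\ref{interleave} completes the proof.
\end{proof}

\section{Orbit equivalence and isomorphism of groupoids}

The lag pair just constructed also gives an isomorphism of groupoids. For $X$ of finite type, let
\[
\G_X=\{(x,i-j,x'):x,x'\in X,\ i,j\in\NN_0,\ \sigma^ix=\sigma^jx'\},
\]
with product $(x,n,x')(x',n',x'')=(x,n+n',x'')$. A basis for its topology is obtained by fixing $i$ and $j$ and restricting $x$ and $x'$ to open sets.

\begin{theorem}[{\cite[Theorem~5.1]{CEOR}}]\label{groupoid}
For one-sided shifts of finite type $X$ and $Y$, continuous orbit equivalence is equivalent to isomorphism of the topological groupoids $\G_X$ and $\G_Y$.
\end{theorem}

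\begin{proof}
An isomorphism $\phi:\G_X\to\G_Y$ restricts to a homeomorphism $h:X\to Y$ of unit spaces. There is a finite clopen partition of $X$ such that $x\mapsto\phi(x,1,\sigma x)$ maps each piece into a basic open set. The exponents $i$ and $j$ of these basic sets define $l$ and $k$. In the same way $\phi^{-1}$ provides $l'$ and $k'$.

Conversely, let $h$ be a continuous orbit equivalence, and take a lag pair with $E=F=\emptyset$ as in the proof of Theorem~\ref{main}. Use $h$ to identify $\G_Y$ with the groupoid defined by $\tau$ on $X$. By \eqref{eq:iterate}, whose exponents are locally constant,
\[
\phi(x,i-j,x')=(x,c_i(x)-c_j(x'),x')\qquad(\sigma^ix=\sigma^jx')
\]
defines a continuous homomorphism $\G_X\to\G_Y$. Symmetrically, $d$ defines a continuous homomorphism $\psi:\G_Y\to\G_X$. The elements $(x,1,\tau x)$ generate $\G_Y$, and
\[
\phi\psi(x,1,\tau x)=\phi(x,d(x),\tau x)=(x,e(x),\tau x)=(x,1,\tau x),
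\]
so $\phi\psi$ is the identity. If $\phi$ were not injective, we would have $\sigma^ix=\sigma^jx$ and $c_i(x)=c_j(x)$ for some $x$ and some $i\ne j$. Then $(c_n(x))_n$ would be bounded, contrary to Claim~\ref{growth}. So $\psi$ is the inverse of $\phi$.
\end{proof}

In \cite[Sections~5--7]{CEOR}, the results on stable isomorphism, graph algebras and Cuntz--Krieger algebras are deduced from Theorems~\ref{main} and~\ref{groupoid} together with results from other papers. Those deductions apply unchanged, and we do not repeat them.

\section{Orbit equivalence and flow equivalence beyond finite type}

Finite type was used in Section~\ref{sec:sft} only to verify the hypotheses of Lemma~\ref{repair}. We end by verifying them in general.

\begin{theorem}\label{general}
If two arbitrary one-sided shift spaces $X$ and $Y$ are continuously orbit equivalent, then $\X$ and $\Y$ are flow equivalent.
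\end{theorem}

We need one lemma. Its second part says that every continuous orbit equivalence preserves eventually periodic points.

\begin{lemma}\label{periodic}
Let $(c,d)$ be a lag pair for $h$.
\begin{enumerate}
\item If $(c_n(x))_n$ is bounded above, then $\sigma^nx\in F$ for infinitely many $n$, and $x$ is eventually periodic for $\sigma$.
\item An orbit contains a $\sigma$-periodic point if and only if it contains a $\tau$-periodic point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Given $i$, choose $n\ge i$ with $c_n(x)$ as large as possible. Then $c_j(\sigma^nx)=c_{n+j}(x)-c_n(x)\le0$ for all $j$, so $\sigma^nx\in F$. The last assertion follows because $F$ is finite.

(2): Suppose that an orbit $O$ contains a $\tau$-periodic point $\zeta$ but no $\sigma$-periodic point. For $x\in O$ put $\rho(x)=\min\{j\in\NN_0:\tau^jx=\zeta\}$, so that $\rho(\tau^jx)=\rho(x)-j$ for $0\le j\le\rho(x)$. If $\rho(x)$ and $\rho(\sigma x)$ are at least $2K$, then $\tau^K\sigma x=\tau^{K+c(x)}x$ gives
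\[
c(x)=\rho(x)-\rho(\sigma x).
\]
Now fix $x\in O$. The points $\sigma^nx$ are distinct and $\rho$ is finite-to-one, so $\rho(\sigma^nx)\to\infty$. Hence $c_n(x)+\rho(\sigma^nx)$ is eventually constant, and $(c_n(x))_n$ is bounded above. This contradicts (1). The converse follows by replacing $h$ with $h^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
As before, it suffices to show that, for any lag pair, Lemma~\ref{repair} applies to each orbit $O$ that meets $E\cup F$. If $O$ meets $E$, it contains a $\tau$-periodic point by \eqref{eq:defect}. If it meets $F$, it contains a $\sigma$-periodic point by Lemma~\ref{periodic}(1). By Lemma~\ref{periodic}(2) it therefore contains both. Let $\xi$, $p$ and $q$ be as in Lemma~\ref{repair}. We assume that $\xi$ is not isolated and show that $c_p(\xi)=q$.

The maps $\sigma$ and $\tau$ are continuous and finite-to-one, so they send non-isolated points to non-isolated points. By Lemma~\ref{finite}, no $\sigma^n\xi$ lies in $F$ and no $\tau^n\xi$ lies in $E$. The first fact and Lemma~\ref{periodic}(1) give $c_p(\xi)>0$. The second shows that $e=1$ on the $\tau$-cycle in $O$. Let $\zeta$ be a point of this cycle and put $D=\sum_{j=0}^{q-1}d(\tau^j\zeta)$. Applying \eqref{eq:lag} and \eqref{eq:e} once at each point of the cycle, we get
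\[
\sigma^n\zeta=\sigma^{n+D}\zeta\quad\text{and}\quad c_n(\zeta)=c_{n+D}(\zeta)-q
\]
for large $n$. So $p$ divides $D$, and $q=(D/p)\,c_p(\xi)$. Since $c_p(\xi)$ is a positive multiple of $q$, it equals $q$.
\end{proof}

\end{document}
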